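\documentclass[10pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Ht}{\widetilde{\mathrm{H}}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[The fractional Dirichlet problem in Lipschitz domains]{$\L^p$-extrapolation up to a Lipschitz boundary: \\ The optimal range for the Dirichlet problem of the fractional Laplacian}
\author{Claude}
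\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(t,p)$ for which the fractional Laplacian $(-\Delta)^s$ is an isomorphism from $\Ht^{t,p}(\Omega)$ onto $\H^{t-2s,p}(\Omega)$ in every bounded Lipschitz domain $\Omega\subset\IR^d$, $d\geq2$. This is the non-local counterpart of a theorem of Jerison and Kenig. For $t=s$ the condition reads $|1/p-1/2|\leq 1/(2\min\{d,2s+1\})$. The positive part also covers non-homogeneous kernels. It rests on a weighted form of Tolksdorf's extrapolation theorem for non-local weak reverse H\"older estimates. If $d>2s+1$, optimality is shown by domains whose boundary is singular along a Cantor set.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Dirichlet problems for non-local operators describe jump processes that are stopped when they leave a region. The model case is
\begin{align}
\label{Eq: Dirichlet}
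 (-\Delta)^s u=f \quad\text{in }\Omega, \qquad u=0\quad\text{in }\IR^d\setminus\Omega,
\end{align}
where $0<s<1$ and $\Omega\subset\IR^d$, $d\geq2$, is a bounded domain. For $1<p<\infty$ and $t\in\IR$ let $\H^{t,p}$ be the Bessel potential space on $\IR^d$. Let $\Ht^{t,p}(\Omega)$ be the subspace of distributions supported in $\overline\Omega$ and $\H^{t,p}(\Omega)$ the space of restrictions to $\Omega$. The basic question of the $\L^p$-theory of~\eqref{Eq: Dirichlet} asks when
\begin{align}
\label{Eq: Map}
 (-\Delta)^s:\Ht^{t,p}(\Omega)\to\H^{t-2s,p}(\Omega)
\end{align}
is an isomorphism. In smooth domains this is the case for $s-1+1/p<t<s+1/p$ by the work of Grubb~\cite{Grubb}. See~\cite{Abels_Grubb} for finitely smooth boundaries and~\cite{Choi_Kim_Ryu, Dong_Ryu} for weighted estimates.

In Lipschitz domains the range shrinks. For the Laplacian it was determined by Jerison and Kenig~\cite{Jerison_Kenig}. For instance, $-\Delta:\Ht^{1,p}(\Omega)\to\H^{-1,p}(\Omega)$ is invertible in all bounded Lipschitz domains precisely if $3/2\leq p\leq3$ when $d\geq3$, and $4/3\leq p\leq4$ when $d=2$. For $s<1$, Borthagaray and Nochetto~\cite{Borthagaray_Nochetto} treated the case $p=2$, $s\leq t<s+1/2$, by adapting the translation method of Savar\'e~\cite{Savare}. To the best of our knowledge, the exact range for $p\neq2$ has remained open. We determine it here for all $d\geq2$ and all $s$.

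Shen~\cite{Shen} reproved the first-order estimates of Jerison and Kenig with an extrapolation theorem that goes back to Caffarelli and Peral~\cite{Caffarelli_Peral}. It requires a local weak reverse H\"older estimate, which solutions to non-local equations do not satisfy. Tolksdorf~\cite{Tolksdorf} observed that the right-hand side of this estimate may contain the averages of the solution over \emph{all} larger balls. The scalar case of his result is the following. See~\cite{Haardt} for later developments.

\begin{theorem}[Tolksdorf]
\label{Thm: Tolksdorf}
Let $T$ be a bounded linear operator on $\L^2(\IR^d)$, let $q>2$, and let $\iota>1$. Suppose that
\begin{align*}
 \Big(\fint_B|Tf|^q\,\d x\Big)^{\frac1q}\leq C\sup_{B'\supset B}\Big(\fint_{B'}\big(|Tf|^2+|f|^2\big)\,\d x\Big)^{\frac12}
\end{align*}
for all balls $B$ and all bounded, compactly supported $f$ that vanish in $\iota B$. Then $T$ is bounded on $\L^p(\IR^d)$ for $2<p<q$.
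\end{theorem}

Our plan is to apply this idea to the Green operator of~\eqref{Eq: Dirichlet}, conjugated by powers of the distance to the boundary. To move $t$ as well as $p$ we need a version with a Muckenhoupt weight. Weighted versions with a local right-hand side are found in~\cite{Shen, Auscher_Martell}. All functions are real-valued, and functions on $\Omega$ are extended by zero. We write $\cC$ for the space of bounded measurable functions with compact support in $\Omega$.

\begin{theorem}
\label{Thm: Extrapolation}
Let $\Omega$ be bounded and open and let $T:\cC\to\L^2(\Omega)$ be linear and bounded with respect to the $\L^2$-norm. Let $2<p<q<\infty$, $\iota>1$, and let $\omega$ belong to the Muckenhoupt class $A_{p/2}(\IR^d)$. Suppose that
\begin{align}
\label{Eq: Reverse Holder}
 \Big(\frac1{\omega(B)}\int_B|Tf|^q\,\omega\,\d x\Big)^{\frac1q}\leq C\sup_{B'\supset B}\Big(\fint_{B'}\big(|Tf|^2+|f|^2\big)\,\d x\Big)^{\frac12}
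\end{align}
for all balls $B\subset\IR^d$ and all $0\leq f\in\cC$ that vanish in $\iota B$. Then $\|Tf\|_{\L^p(\omega)}\leq C'\|f\|_{\L^p(\omega)}$ for all $f\in\cC$.
\end{theorem}

We consider measurable kernels $K$ that satisfy, for some $0<\Lambda\leq1$,
\begin{align}
\label{Eq: Kernel}
 K(y)=K(-y),\qquad \Lambda|y|^{-d-2s}\leq K(y)\leq\Lambda^{-1}|y|^{-d-2s}.
\end{align}
No homogeneity is assumed. The associated operator and form are
\begin{align*}
 Au(x)&:=\mathrm{p.v.}\int_{\IR^d}(u(x)-u(y))K(x-y)\,\d y,\\
 \fa(u,v)&:=\frac12\int_{\IR^d}\int_{\IR^d}(u(x)-u(y))(v(x)-v(y))K(x-y)\,\d x\,\d y.
\end{align*}
For $f\in\L^\infty(\Omega)$ let $Gf\in\Ht^{s,2}(\Omega)$ be the solution to $\fa(Gf,v)=\int fv$ for all $v\in\Ht^{s,2}(\Omega)$. Put
\begin{align*}
 \delta(x):=\dist(x,\partial\Omega)\qquad\text{and}\qquad n:=\min\{d,2s+1\}.
\end{align*}

\begin{theorem}
\label{Thm: Weighted}
Let $\Omega$ be a bounded Lipschitz domain and let $K$ satisfy~\eqref{Eq: Kernel}. There exists $\nu\in[1,2s+1)$, with $\nu<n$ if $A=(-\Delta)^s$, such that for all $1<p<\infty$ and $t\in\IR$ with
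\begin{align}
\label{Eq: Range}
 \Big|t-s-\Big(\frac1p-\frac12\Big)\Big|<\frac12\qquad\text{and}\qquad\Big|t-s-\nu\Big(\frac1p-\frac12\Big)\Big|<\frac12
\end{align}
there is $C>0$ with
\begin{align}
\label{Eq: Weighted}
 \|\delta^{-t}Gf\|_{\L^p(\Omega)}\leq C\|\delta^{2s-t}f\|_{\L^p(\Omega)}\qquad(f\in\L^\infty(\Omega)).
\end{align}
The number $\nu$ depends only on $d$, $s$, $\Lambda$, and the Lipschitz constant of $\Omega$.
\end{theorem}

For smooth kernels this estimate can be transferred to Bessel potential spaces.

\begin{theorem}
\label{Thm: Isomorphism}
In the situation of Theorem~\ref{Thm: Weighted} assume in addition that
\begin{align}
\label{Eq: Smooth}
 |\nabla^kK(y)|\leq C_k|y|^{-d-2s-k}\qquad(k\geq1,\ y\neq0).
\end{align}
If $(t,p)$ satisfies~\eqref{Eq: Range}, then $A:\Ht^{t,p}(\Omega)\to\H^{t-2s,p}(\Omega)$ is an isomorphism. Its inverse agrees with $G$ on $\C^\infty(\overline\Omega)$.
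\end{theorem}

The last theorem answers the question raised above.

\begin{theorem}
\label{Thm: Optimal}
Let $d\geq2$, $0<s<1$, $1<p<\infty$, and $t\in\IR$. The map~\eqref{Eq: Map} is an isomorphism for every bounded Lipschitz domain $\Omega\subset\IR^d$ if and only if
\begin{align}
\label{Eq: Optimal}
 \Big|t-s-\Big(\frac1p-\frac12\Big)\Big|<\frac12\qquad\text{and}\qquad\Big|t-s-n\Big(\frac1p-\frac12\Big)\Big|\leq\frac12.
\end{align}
\end{theorem}

Setting $s=1$ in~\eqref{Eq: Optimal} gives the range of Jerison and Kenig. For $d\geq3$ and $t=s$ the condition becomes
\begin{align*}
 \frac{2s+1}{s+1}\leq p\leq2+\frac1s.
\end{align*}
For $t=2s$, that is, for data in $\L^p(\Omega)$, it becomes $p\leq1+1/(2s)$ if $s<1/2$ and $p<1/s$ if $s\geq1/2$. For the Laplacian the extremal domains are complements of thin cones. For $d>2s+1$ we replace the vertex by a Cantor set of codimension slightly larger than $2s+1$. We do not claim that~\eqref{Eq: Range} is the largest range for an individual domain.

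We also point to a recent preprint of Colombo, Fern\'andez-Real, and Ros-Oton~\cite{CFR} on a Dahlberg theorem for the fractional Laplacian, which we quote from memory and could not consult. As we recall it, it contains square estimates near a Lipschitz boundary akin to~\eqref{Eq: Layer} below, together with consequences for Sobolev regularity. Part of our positive range may therefore overlap with it, and we claim no priority for~\eqref{Eq: Layer}.

Section~\ref{Sec: Extrapolation} contains the proof of Theorem~\ref{Thm: Extrapolation}, and Section~\ref{Sec: Reverse} establishes~\eqref{Eq: Reverse Holder} for the Green operator. Theorems~\ref{Thm: Weighted} and~\ref{Thm: Isomorphism} are proved in Section~\ref{Sec: Proofs} and Theorem~\ref{Thm: Optimal} in Section~\ref{Sec: Optimal}.

\section{A weighted $\L^p$-extrapolation theorem}
\label{Sec: Extrapolation}

\noindent We follow the good-$\lambda$ scheme of~\cite{Shen, Tolksdorf}. Let $\M$ be the uncentered Hardy--Littlewood maximal operator. A weight $\omega\in A_{p/2}$ is doubling, and $\M$ is bounded on $\L^{p/2}(\omega)$ and on $\L^{q/2}(\omega)$. Moreover, there is $\kappa>0$ with $\omega(S)\lesssim(|S|/|B|)^\kappa\omega(B)$ for measurable subsets $S$ of a ball $B$, see~\cite[Ch.~7]{Grafakos}.

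\begin{proof}[Proof of Theorem~\ref{Thm: Extrapolation}]
By linearity we may assume $f\geq0$. Put $F:=|Tf|^2\in\L^1(\IR^d)$ and $E(\lambda):=\{\M F>\lambda\}$.

\subsection*{Claim} For all large $N$, all $0<\gamma\leq1$, and all $\lambda>0$,
\begin{align}
\label{Eq: Good lambda}
 \omega(E(N\lambda))\leq C\big(N^{-q/2}+\gamma^\kappa\big)\,\omega(E(\lambda))+\omega(\{\M(f^2)>\gamma\lambda\}).
\end{align}

Let $Q$ be a Whitney cube of the open set $E(\lambda)\neq\IR^d$ that contains a point with $\M(f^2)\leq\gamma\lambda$. Let $B$ be its circumscribed ball. A fixed dilate of $B$ meets the complement of $E(\lambda)$. Hence
\begin{align}
\label{Eq: Averages}
 \fint_{B'}F\,\d x\lesssim\lambda\qquad\text{and}\qquad\fint_{B'}f^2\,\d x\leq\gamma\lambda\qquad(B'\supset B).
\end{align}
If a ball meets $Q$ and is not contained in $3B$, then its triple contains $B$. For large $N$ it follows that $\M(F1_{3B})>N\lambda$ on $Q\cap E(N\lambda)$.

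Split $f=f_1+f_2$ with $f_1:=f1_{3\iota B}$. Then $Q\cap E(N\lambda)\subset S_1\cup S_2$, where
\begin{align*}
 S_i:=\{x\in Q:\M(|Tf_i|^21_{3B})(x)>N\lambda/4\}.
\end{align*}
By~\eqref{Eq: Averages} we have $\|Tf_1\|_{\L^2}^2\lesssim\gamma\lambda|B|$. The weak type estimate for $\M$ gives $|S_1|\lesssim\gamma|B|$, so that $\omega(S_1)\lesssim\gamma^\kappa\omega(Q)$.

The same $\L^2$-bound and~\eqref{Eq: Averages} show that the average of $|Tf_2|^2+f_2^2$ over any ball $B'\supset3B$ is at most $C\lambda$. Thus~\eqref{Eq: Reverse Holder}, applied to $f_2$ and $3B$, yields
\begin{align*}
 \omega(S_2)\lesssim(N\lambda)^{-q/2}\int_{3B}|Tf_2|^q\,\omega\,\d x\lesssim N^{-q/2}\omega(Q).
\end{align*}
Summation over $Q$ proves the claim.

\subsection*{Conclusion} The integral $I(R):=\int\min\{\M F,R\}^{p/2}\omega\,\d x$ is finite, because $\M F\lesssim_f\M1_\Omega$ outside a large ball. Multiply~\eqref{Eq: Good lambda} by $\lambda^{p/2-1}$ and integrate over $(0,R)$. Since $I(R)\leq I(NR)$, we obtain
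\begin{align*}
 I(R)\leq CN^{p/2}\big(N^{-q/2}+\gamma^\kappa\big)I(R)+C(N/\gamma)^{p/2}\|f\|_{\L^p(\omega)}^p.
\end{align*}
Choose first $N$ large and then $\gamma$ small, absorb the first term, and let $R\to\infty$.
\end{proof}

\section{The non-local weak reverse H\"older estimate at a Lipschitz boundary}
\label{Sec: Reverse}

\noindent From now on $\Omega$ is a bounded Lipschitz domain. Thus there are $r_0>0$ and $M\geq1$ such that in every ball of radius $r_0$ centered on $\partial\Omega$ the domain coincides, after a rotation, with an epigraph
\begin{align*}
 D=\{(x',x_d):x_d>g(x')\},\qquad\operatorname{Lip}(g)\leq M.
\end{align*}
The class~\eqref{Eq: Kernel} is invariant under rotations and under the scaling $K\mapsto r^{d+2s}K(r\,\cdot)$. We write $B_r:=B(0,r)$. Since $\partial\Omega$ is compact and $(d-1)$-Ahlfors regular,
\begin{align}
\label{Eq: Distance}
 \fint_{B(x,r)}\delta^\beta\,\d y\simeq(\delta(x)+r)^\beta\qquad(\beta>-1,\ x\in\IR^d,\ r>0).
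\end{align}
In particular, $\delta^\beta\in A_\varrho$ whenever $-1<\beta<\varrho-1$.

For an open set $U$ let $\H_U$ consist of all $\psi\in\H^{s,2}$ that vanish a.e.\ outside $U$, so that $\H_\Omega=\Ht^{s,2}(\Omega)$. If $U=\Omega$ or $U=D$, the exterior cone condition gives the Hardy inequality
\begin{align}
\label{Eq: Hardy}
 \fa(\psi,\psi)\geq\int_U\psi(x)^2\int_{\IR^d\setminus U}K(x-y)\,\d y\,\d x\gtrsim\int_U\frac{\psi(x)^2}{\dist(x,\partial U)^{2s}}\,\d x\qquad(\psi\in\H_U).
\end{align}

Inequalities such as $Av\leq h$ in $U$ are understood by testing with $0\leq\psi\in\H_U$. Let $U$ be bounded. We allow $v$ to be the sum of a function in $\H^{s,2}$ and a function that is smooth near $\overline U$ and integrable against $(1+|x|)^{-d-2s}$. Testing with $v_+$ and using $\fa(v,v_+)\geq\fa(v_+,v_+)$ gives the \emph{comparison principle}: if $\mu\geq0$, $(A+\mu)v\leq0$ in $U$, and $v\leq0$ outside $U$, then $v\leq0$.

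In particular, $G$ preserves positivity. It also maps $\L^\infty(\Omega)$ into itself, because a cut-off function $0\leq b\leq1$ with $b=1$ on $\Omega$ satisfies $Ab\geq c>0$ in $\Omega$.

The non-local terms will be measured by
\begin{align*}
 \cT(u;B):=\sum_{k=0}^\infty2^{-2sk}\fint_{2^kB}|u|\,\d x.
\end{align*}

\begin{lemma}
\label{Lem: Bounded}
Let $B$ be any ball and let $0\leq u\in\H_\Omega$ satisfy $Au=0$ in $\Omega\cap2B$. Then $\|u\|_{\L^\infty(B)}\leq C\cT(u;B)$, where $C=C(d,s,\Lambda)$.
\end{lemma}

\begin{proof}
Let $0\leq\varphi\in\C_c^\infty(2B)$ and $\psi:=(\varphi-u/\eps)_+$. The function $\varphi-\psi=\min\{\varphi,u/\eps\}$ belongs to $\H_{\Omega\cap2B}$. Hence
\begin{align*}
 \fa(u,\varphi)=\fa(u,\psi)=\eps\,\fa(\varphi,\psi)-\eps\,\fa(\varphi-u/\eps,\psi)\leq\eps\big(\fa(\varphi,\psi)-\fa(\psi,\psi)\big)\leq\frac\eps4\fa(\varphi,\varphi).
\end{align*}
Letting $\eps\to0$ shows that $u$ is a subsolution in all of $2B$.

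By~\cite[Thm.~1.1]{DKP}, a consequence of the non-local Caccioppoli inequality, a non-negative subsolution in $B(x,\rho)$ satisfies
\begin{align*}
 \|u\|_{\L^\infty(B(x,\rho/2))}\lesssim\Big(\fint_{B(x,\rho)}u^2\,\d y\Big)^{\frac12}+\rho^{2s}\int_{|x-y|>\rho/2}\frac{u(y)}{|x-y|^{d+2s}}\,\d y.
\end{align*}
Normalize $B=B_1$ and put $\cT:=\cT(u;B_1)$ and $S(\rho):=\|u\|_{\L^\infty(B_\rho)}$. For $1\leq\rho_1<\rho_2\leq3/2$ we get
\begin{align*}
 S(\rho_1)\leq C(\rho_2-\rho_1)^{-d}\big(S(\rho_2)^{1/2}\cT^{1/2}+\cT\big)\leq\tfrac12S(\rho_2)+C(\rho_2-\rho_1)^{-2d}\cT.
\end{align*}
As $S(3/2)<\infty$, the usual iteration over the radii gives $S(1)\lesssim\cT$.
\end{proof}

We speak of the \emph{slit case} if $d=2$, $s>1/2$, and $A=(-\Delta)^s$. Half-lines then have positive capacity, and this improves the boundary behavior. Homogeneous $s$-harmonic functions in cones are studied in~\cite{Banuelos_Bogdan}. The one we need is explicit.

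\begin{lemma}
\label{Lem: Slit}
In the slit case let $\sigma:=s-1/2$, $\Sigma:=\{-\tau e_2:\tau\geq0\}$, and
\begin{align*}
 w(x):=\int_0^\infty\big(\tau^{2\sigma-1}-|x+\tau e_2|^{2\sigma-1}\big)\tau^{-\sigma}\,\d\tau.
\end{align*}
Then $w$ is continuous, homogeneous of degree $\sigma$, and zero on $\Sigma$. Outside $\Sigma$ it is smooth and positive and satisfies $Aw=0$.
\end{lemma}

\begin{proof}
Since $0<\sigma<1/2$, the integrand is integrable, uniformly for $|x|=1$. This gives continuity and homogeneity. The function $|x|^{2\sigma-1}=|x|^{2s-2}$ is a multiple of the fundamental solution of $A$. So $w$ is smooth outside $\Sigma$, and $Aw=0$ there by Fubini's theorem. Substituting $\tau\mapsto1/\tau$ on $(1,\infty)$ we find
\begin{align*}
 w(-e_2)&=\int_0^1\Big(\tau^{\sigma-1}+\tau^{-\sigma-1}-(1-\tau)^{2\sigma-1}\big(\tau^{-\sigma}+\tau^{-\sigma-1}\big)\Big)\,\d\tau\\
 &=\frac1\sigma\Big[\tau^\sigma-\tau^{-\sigma}+(1-\tau)^{2\sigma}\tau^{-\sigma}\Big]_0^1=0.
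\end{align*}
For $x\notin\Sigma$ we have $|x+\tau e_2|>||x|-\tau|$, and therefore $w(x)>w(-|x|e_2)=0$.
\end{proof}

In the slit case put $\alpha_0:=s-1/2$. In all other cases put $w:=1$ and $\alpha_0:=0$. For the fractional Laplacian we then have $n=2s+1-2\alpha_0$.

The next proposition combines a pointwise decay estimate with a square estimate on boundary layers. The same combination is used for the Laplacian in~\cite{Shen}. The translation argument in Step~2 is taken from~\cite{Savare, Borthagaray_Nochetto}. We apply it to a barrier instead of the solution, so that the tail needs no regularity.

\begin{proposition}
\label{Prop: Boundary}
There are $\alpha\in(\alpha_0,s]$ and $C>0$, depending only on $d$, $s$, $\Lambda$, and $M$, with the following property. Let $z\in\partial\Omega$, $0<8r\leq r_0$, and let $0\leq u\in\H_\Omega$ satisfy $Au=0$ in $\Omega\cap B(z,8r)$. Put $\cT:=\cT(u;B(z,r))$. Then
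\begin{align}
\label{Eq: Decay}
 u&\leq C\cT(\delta/r)^\alpha\quad\text{a.e.\ in }B(z,r),\\
\label{Eq: Layer}
 \int_{B(z,r)\cap\{\delta<hr\}}u^2\,\d x&\leq C\cT^2r^dh^{2s+1}\quad\text{for }0<h\leq1.
\end{align}
\end{proposition}

\begin{proof}
We may assume $z=0$, $r=1$, and $\Omega\cap B_8=D\cap B_8$. By Lemma~\ref{Lem: Bounded} we have $u\lesssim\cT$ in $B_4$. Choose $\chi\in\C_c^\infty(B_4)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{7/2}$. Put $v:=\chi u$ and $U:=D\cap B_3$. Then $v$ vanishes outside $D$, and
\begin{align}
\label{Eq: Localized}
 0\leq v\lesssim\cT\ \text{ in }\IR^d,\qquad Av=\int(1-\chi(y))u(y)K(\cdot-y)\,\d y\lesssim\cT\ \text{ in }U.
\end{align}

\subsection*{Step 1: Proof of~\eqref{Eq: Decay}} Let $\Gamma:=\{y_d\leq-M|y'|\}$. Fix a smooth function $0\leq b\leq1$ on the unit sphere that is not identically zero and is supported in the interior of $\Gamma$. For $0<\eps\leq\min\{s,1/2\}$ put $\alpha:=\alpha_0+\eps$ and
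\begin{align*}
 \Phi(y):=w(y)|y|^\eps\big(1-b(y/|y|)\big).
\end{align*}
Then $\Phi\geq0$, and $\Phi(y)\simeq|y|^\alpha$ outside $\Gamma$. Let $y\notin\Gamma$ with $|y|=1$. Since $Aw(y)=0$,
\begin{align*}
 A\Phi(y)=A\big(w(|\cdot|^\eps-1)\big)(y)+\int w(\eta)|\eta|^\eps b(\eta/|\eta|)K(y-\eta)\,\d\eta.
\end{align*}
The integral is bounded from below by a positive constant independent of $\eps$. The first term is $O(\eps)$. Indeed, the $\C^2$-norm of $w(|\cdot|^\eps-1)$ in a fixed neighborhood of $y$ is $O(\eps)$, and
\begin{align*}
 w(\eta)\big||\eta|^\eps-1\big|\lesssim\eps\,\big|\log|\eta|\big|\,(1+|\eta|)^s.
\end{align*}
Fix $\eps$ small. By scaling, $A\Phi(y)\gtrsim|y|^{\alpha-2s}$ for all $y\notin\Gamma$.

Let $\xi\in B_2\setminus\overline D$. The cone $\xi+\Gamma$ does not meet $\overline D$. Hence $\Phi(\cdot-\xi)$ is smooth near $\overline U$, satisfies $A\Phi(\cdot-\xi)\gtrsim1$ in $U$, and is bounded from below on $D\setminus B_3$. By~\eqref{Eq: Localized} and comparison, $v\leq C\cT\Phi(\cdot-\xi)$. Letting $\xi$ run through a countable dense set gives~\eqref{Eq: Decay}.

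\subsection*{Step 2: Proof of~\eqref{Eq: Layer}} Fix $0\leq\zeta\in\C_c^\infty(B_4)$ with $\zeta=1$ in $B_3$. Write $\fa_1(\cdot,\cdot):=\fa(\cdot,\cdot)+\langle\cdot,\cdot\rangle_{\L^2}$, and let $\varphi\in\H_D$ solve $\fa_1(\varphi,\psi)=\int\zeta\psi$ for all $\psi\in\H_D$. Then $\varphi\geq0$ and $\|\varphi\|_{\L^2}\leq\|\zeta\|_{\L^2}$.

Take $b_1\in\C_c^\infty(B_3)$ with $0\leq b_1\leq1$ and $b_1=1$ in $B_1$. For large $C_1$ the function $W:=C_1\varphi+1-b_1$ satisfies $(A+1)W\geq1$ in $U$. It is non-negative and at least $1$ outside $B_3$. By~\eqref{Eq: Localized} and comparison, $v\leq C\cT W$. Thus
\begin{align}
\label{Eq: Domination}
 u\lesssim\cT\varphi\quad\text{in }B_1.
\end{align}

The translate $\varphi_h:=\varphi(\cdot-he_d)$ belongs to $\H_D$, and $\fa_1(\varphi_h,\varphi_h)=\fa_1(\varphi,\varphi)$. Consequently,
\begin{align*}
 \fa_1(\varphi-\varphi_h,\varphi-\varphi_h)=2\fa_1(\varphi,\varphi-\varphi_h)=2\int\big(\zeta-\zeta(\cdot+he_d)\big)\varphi\,\d x\lesssim h.
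\end{align*}
On the layer $D_h:=\{0<x_d-g(x')<h\}$ we have $\varphi_h=0$ and $\dist(\cdot,\partial D)<h$. Hardy's inequality~\eqref{Eq: Hardy} for $\varphi-\varphi_h$ gives $\int_{D_h}\varphi^2\lesssim h^{2s+1}$ for all $h>0$. Since $\Omega\cap B_1\cap\{\delta<h\}\subset D_{Ch}$, estimate~\eqref{Eq: Layer} follows from~\eqref{Eq: Domination}.
\end{proof}

With this $\alpha$ we define
\begin{align*}
 \nu:=2s+1-2\alpha,\qquad\theta(p):=\alpha+\frac\nu p=s+\frac12+\nu\Big(\frac1p-\frac12\Big).
\end{align*}
Then $1\leq\nu<2s+1-2\alpha_0$. For $p\geq2$ we have $\theta(p)\leq s+1/p$, and~\eqref{Eq: Range} is equivalent to
\begin{align}
\label{Eq: Range large p}
 s-1+1/p<t<\theta(p).
\end{align}

\begin{proposition}
\label{Prop: Reverse}
Let $-1/2<t_0\leq s$, $p>2$, and $t<\theta(p)$. Assume that $\beta:=(t_0-t)p>-1$. Then there are $q>p$ and $\iota>1$ such that~\eqref{Eq: Reverse Holder} holds for
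\begin{align*}
 Tf:=\delta^{-t_0}G(\delta^{t_0-2s}f)\qquad\text{and}\qquad\omega:=\delta^\beta.
\end{align*}
\end{proposition}

\begin{proof}
Let $B=B(x_0,r)$ and let $0\leq f\in\cC$ vanish in $\iota B$. The function $u:=\delta^{t_0}Tf\in\H_\Omega$ is non-negative and satisfies $Au=0$ in $\Omega\cap\iota B$. Denote the supremum in~\eqref{Eq: Reverse Holder} by $\cS$. The Cauchy--Schwarz inequality,~\eqref{Eq: Distance}, and $-1/2<t_0<2s$ give
\begin{align}
\label{Eq: Tail}
 \cT(u;B)\lesssim\cS\sum_{k=0}^\infty2^{-2sk}(\delta(x_0)+2^kr)^{t_0}\lesssim\cS\,(\delta(x_0)+r)^{t_0}.
\end{align}
This is the step in which the averages of $Tf$ over all larger balls are needed.

If $\delta(x_0)>2r$, then $\delta\simeq\delta(x_0)$ on $B$. Lemma~\ref{Lem: Bounded} and~\eqref{Eq: Tail} yield $\|Tf\|_{\L^\infty(B)}\lesssim\cS$.

If $\delta(x_0)\leq2r$ and $24r>r_0$, then $\Omega\subset\iota B$ provided $\iota$ is large enough. Hence $f=0$.

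In the remaining case choose $z\in\partial\Omega$ with $B\subset B(z,3r)$. For $\iota\geq26$, Proposition~\ref{Prop: Boundary} applies to $B(z,3r)$, and $\cT(u;B(z,3r))\lesssim\cS r^{t_0}$ by~\eqref{Eq: Tail}. We estimate $u^{q-2}$ by~\eqref{Eq: Decay} and $u^2$ by~\eqref{Eq: Layer} on the layers where $\delta\simeq2^{-j}r$. This gives
\begin{align*}
 \int_B|Tf|^q\,\omega\,\d x=\int_B\delta^{\beta-t_0q}u^q\,\d x\lesssim\cS^qr^{d+\beta}\sum_{j=0}^\infty2^{-j(2s+1+\alpha(q-2)+\beta-t_0q)}.
\end{align*}
For $q=p$ the bracket in the exponent equals $p(\theta(p)-t)>0$. So the series converges for some $q>p$. Finally, $\omega(B)\simeq r^{d+\beta}$ by~\eqref{Eq: Distance}.
\end{proof}

\section{Proofs of Theorems~\ref{Thm: Weighted} and~\ref{Thm: Isomorphism}}
\label{Sec: Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm: Weighted}]
Let $\cW$ be the set of all $(1/p,t)$ for which~\eqref{Eq: Weighted} holds for $f\in\cC$. The estimate then extends to $f\in\L^\infty(\Omega)$ by truncation and Fatou's lemma. The set $\cW$ is convex by interpolation with change of measure~\cite{Stein_Weiss}. Since $G$ is symmetric, $\cW$ is invariant under
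\begin{align}
\label{Eq: Duality}
 (1/p,t)\mapsto(1/p',2s-t),
\end{align}
and so are the conditions~\eqref{Eq: Range}. Moreover, $(1/2,s)\in\cW$ by~\eqref{Eq: Hardy}.

Suppose that $(1/2,t_0)\in\cW$ with $-1/2<t_0\leq s$. Then the operator $T$ of Proposition~\ref{Prop: Reverse} is $\L^2$-bounded. Its boundedness on $\L^p(\delta^{(t_0-t)p})$ is exactly~\eqref{Eq: Weighted}. The weight belongs to $A_{p/2}$ if $-1<(t_0-t)p<p/2-1$. Hence Theorem~\ref{Thm: Extrapolation} shows that
\begin{align}
\label{Eq: Step}
 (1/p,t)\in\cW\quad\text{whenever}\quad p>2,\quad t<\theta(p),\quad t_0-\tfrac12<t-\tfrac1p<t_0.
\end{align}

First take $t_0=s$ and recall that $\theta(2)=s+1/2$. For each $t_1\in[s,s+1/2)$ we obtain $(1/p,t_1)\in\cW$ for all $p>2$ close to $2$. By~\eqref{Eq: Duality} there is also $p_1<2$ with $(1/p_1,s)\in\cW$. The segment between these two points crosses the line $\{1/2\}\times\IR$ at a height that tends to $t_1$ as $p\downarrow2$. By convexity and~\eqref{Eq: Duality} we conclude that $(1/2,t)\in\cW$ for $|t-s|<1/2$.

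Now let $p>2$ and assume~\eqref{Eq: Range large p}. Then $s-1<t-1/p<s$. We can therefore choose $t_0\in(s-1/2,s]$ with $t_0-1/2<t-1/p<t_0$, and~\eqref{Eq: Step} applies. The case $p<2$ follows from~\eqref{Eq: Duality}.
\end{proof}

For Theorem~\ref{Thm: Isomorphism} we use the following properties of bounded Lipschitz domains, see~\cite[Sec.~2--3]{Jerison_Kenig} and~\cite{Triebel}.
\begin{enumerate}
\item[(F1)] For $\tau\in\IR$ the space $\C_c^\infty(\Omega)$ is dense in $\Ht^{\tau,p}(\Omega)$, and the dual of the latter space is $\H^{-\tau,p'}(\Omega)$.
\item[(F2)] The spaces $\Ht^{\tau,p}(\Omega)$, $\tau\geq0$, form a complex interpolation scale.
\item[(F3)] For $1/p-1<\tau<1/p$ the restriction $\Ht^{\tau,p}(\Omega)\to\H^{\tau,p}(\Omega)$ is an isomorphism.
\end{enumerate}
It follows that $\C_c^\infty(\Omega)$ is dense in $\H^{\sigma,p}(\Omega)$ for $\sigma<1/p$. It also follows that no non-zero element of $\H^{\tau,p}$ is supported in $\partial\Omega$ if $\tau>1/p-1$.

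Fix a Whitney decomposition of $\Omega$ into cubes $Q$ with center $x_Q$ and side length $\ell_Q$. We arrange that $3Q\subset\Omega$, that $\delta\simeq\ell_Q$ on $3Q$, and that the cubes $3Q$ have bounded overlap. Put
\begin{align*}
 \|v\|_{\tau,p,Q}:=\|(\ell_Q^{-2}-\Delta)^{\tau/2}v\|_{\L^p(\IR^d)}.
\end{align*}
The next lemma is a form of Triebel's refined localization principle~\cite{Triebel_book}.

\begin{lemma}
\label{Lem: Localization}
Let $\psi_Q\in\C_c^\infty(3Q)$ satisfy $|\nabla^k\psi_Q|\leq C_k\ell_Q^{-k}$ for all $k\geq0$.
\begin{enumerate}
\item[(a)] If $\tau\geq0$, then $\|\delta^{-\tau}u\|_{\L^p(\Omega)}\lesssim\|u\|_{\H^{\tau,p}}$ for $u\in\Ht^{\tau,p}(\Omega)$.
\item[(b)] If $\tau>1/p-1$, then $\|\sum_Q\psi_Qv_Q\|_{\H^{\tau,p}}^p\lesssim\sum_Q\|v_Q\|_{\tau,p,Q}^p$.
\item[(c)] If $\sigma<1/p$, then $\sum_Q\|\psi_Qf\|_{\sigma,p,Q}^p\lesssim\|f\|_{\H^{\sigma,p}(\Omega)}^p$.
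\end{enumerate}
\end{lemma}

\begin{proof}
For integers $\tau\geq0$, part~(a) is Hardy's inequality, and~(b) follows from Leibniz's rule and the bounded overlap. For $\sigma\in\{0,1\}$ and $f\in\Ht^{\sigma,p}(\Omega)$, Leibniz's rule and~(a) bound the left-hand side of~(c) by $C\|f\|_{\H^{\sigma,p}}^p$. Complex interpolation gives~(a) and~(b) for $\tau\geq0$. Together with~(F3) it gives~(c) for $0\leq\sigma<1/p$. By~(F1), part~(b) for $(\tau,p)$ and part~(c) for $(-\tau,p')$ are dual to each other. This covers the negative indices.
\end{proof}

Assume~\eqref{Eq: Smooth} for the rest of this section. The symbol $\fm(\xi)=\int(1-\cos(\xi\cdot y))K(y)\,\d y$ of $A$ satisfies $\fm(\xi)\simeq|\xi|^{2s}$ and $|\nabla^k\fm(\xi)|\lesssim|\xi|^{2s-k}$. By Mikhlin's theorem, $A:\H^{t,p}\to\H^{t-2s,p}$ is bounded.

\begin{lemma}
\label{Lem: Parametrix}
Let $1/p-1<t<2s+1/p$. For $f\in\C_c^\infty(\Omega)$ there are $v\in\C_c^\infty(\Omega)$ and $R\in\L^\infty(\Omega)$ with $f=Av+R$ in $\Omega$ and
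\begin{align*}
 \|v\|_{\H^{t,p}}+\|\delta^{2s-t}R\|_{\L^p(\Omega)}\lesssim\|f\|_{\H^{t-2s,p}(\Omega)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varphi_Q\in\C_c^\infty(\frac32Q)$ form a partition of unity in $\Omega$, and let $\chi_Q\in\C_c^\infty(3Q)$ equal $1$ on $2Q$. Both families are chosen with the bounds of Lemma~\ref{Lem: Localization}. Put $\sigma:=t-2s$, $f_Q:=\varphi_Qf$, and $a_Q:=\|f_Q\|_{\sigma,p,Q}$. Only finitely many $f_Q$ are non-zero, and $\sum a_Q^p\lesssim\|f\|_{\H^{\sigma,p}(\Omega)}^p$ by Lemma~\ref{Lem: Localization}~(c).

Fix an even function $\phi\in\C_c^\infty(\IR^d)$ that equals $1$ near the origin. Let $S_Q$ and $P_Q$ be the Fourier multipliers with symbols $\phi(\ell_Q\xi)$ and $(1-\phi(\ell_Q\xi))/\fm(\xi)$. Mikhlin's theorem gives $\|P_Qf_Q\|_{t,p,Q}\lesssim a_Q$. By Lemma~\ref{Lem: Localization}~(b), the function $v:=\sum\chi_QP_Qf_Q$ satisfies the desired bound. Moreover, $f=Av+\sum R_Q$ with
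\begin{align*}
 R_Q:=S_Qf_Q+A\big((1-\chi_Q)P_Qf_Q\big).
\end{align*}

Rescale $Q$ to the unit cube. The symbol of $P_Q$ is then a smooth symbol of order $-2s$, with bounds independent of $Q$. Its convolution kernel is therefore smooth away from the origin and decays rapidly together with all derivatives. Since $f_Q$ is supported in $\frac32Q$, the functions $S_Qf_Q$ and $(1-\chi_Q)P_Qf_Q$ are Schwartz functions whose seminorms are controlled by $\|f_Q\|_{\H^{\sigma,p}}$. The operator $A$ maps Schwartz functions to functions of size $O((1+|x|)^{-d-2s})$. Scaling back we get
\begin{align*}
 |R_Q(x)|\lesssim a_Q\,\ell_Q^{\sigma-d/p}\big(1+|x-x_Q|/\ell_Q\big)^{-d-2s}.
\end{align*}

Let $R:=\sum R_Q$ and $h:=\sum a_Q\ell_Q^{-d/p}1_Q$, so that $\|h\|_{\L^p}^p=\sum a_Q^p$. Then
\begin{align*}
 \delta(x)^{2s-t}|R(x)|\lesssim\int_\Omega k(x,y)h(y)\,\d y,\qquad k(x,y):=\frac{\delta(x)^{2s-t}\delta(y)^t}{(\delta(x)+\delta(y)+|x-y|)^{d+2s}}.
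\end{align*}
Applying~\eqref{Eq: Distance} to the balls $B(x,2^j\delta(x))$ gives
\begin{align*}
 \int_\Omega\frac{\delta(y)^\beta}{(\delta(x)+|x-y|)^{d+2s}}\,\d y\lesssim\delta(x)^{\beta-2s}\qquad(-1<\beta<2s).
\end{align*}
Hence Schur's test with the function $\delta^{-\gamma}$ shows that $k$ defines a bounded operator on $\L^p(\Omega)$, provided both $t-\gamma p'$ and $2s-t-\gamma p$ lie in $(-1,2s)$. This means
\begin{align*}
 \gamma\in\Big(\frac{t-2s}{p'},\frac{t+1}{p'}\Big)\cap\Big(-\frac tp,\frac{2s-t+1}p\Big).
\end{align*}
The intersection is non-empty because $1/p-1<t<2s+1/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Isomorphism}]
We first show that
\begin{align}
\label{Eq: Bilinear}
 \Big|\int_\Omega f_2\,Gf_1\,\d x\Big|\lesssim\|f_1\|_{\H^{t-2s,p}(\Omega)}\|f_2\|_{\H^{-t,p'}(\Omega)}\qquad(f_1,f_2\in\C_c^\infty(\Omega)).
\end{align}
This statement is invariant under~\eqref{Eq: Duality}, so we may assume $t\leq s$. Use Lemma~\ref{Lem: Parametrix} to write $f_1=Av_1+R_1$ with the indices $(t,p)$, and $f_2=Av_2+R_2$ with the indices $(2s-t,p')$. Then $Gf_i=v_i+GR_i$. The symmetry of $G$ gives
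\begin{align*}
 \int_\Omega f_2\,Gf_1\,\d x=\int_\Omega f_2v_1\,\d x+\int_\Omega R_1(v_2+GR_2)\,\d x.
\end{align*}
The first integral is at most $\|f_2\|_{\H^{-t,p'}(\Omega)}\|v_1\|_{\H^{t,p}}$. For the second one we use Lemma~\ref{Lem: Localization}~(a) and Theorem~\ref{Thm: Weighted}, both with the indices $(2s-t,p')$. They yield
\begin{align*}
 \|\delta^{t-2s}(v_2+GR_2)\|_{\L^{p'}(\Omega)}\lesssim\|v_2\|_{\H^{2s-t,p'}}+\|\delta^tR_2\|_{\L^{p'}(\Omega)}.
\end{align*}
H\"older's inequality and Lemma~\ref{Lem: Parametrix} now give~\eqref{Eq: Bilinear}.

We return to general $t$. Let $f\in\C_c^\infty(\Omega)$. By~\eqref{Eq: Bilinear} and~(F1) there is $u\in\Ht^{t,p}(\Omega)$ that agrees with $Gf$ in $\Omega$ and satisfies $\|u\|_{\H^{t,p}}\lesssim\|f\|_{\H^{t-2s,p}(\Omega)}$. Since $Gf$ is bounded, the difference $u-Gf$ lies in $\H^{\min\{t,0\},p}$. It is supported in $\partial\Omega$ and $\min\{t,0\}>1/p-1$, so $u=Gf$. As $\C_c^\infty(\Omega)$ is dense in $\H^{t-2s,p}(\Omega)$, the operator $A$ has a bounded right inverse.

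Finally, let $u\in\Ht^{t,p}(\Omega)$ satisfy $Au=f$ in $\Omega$, where $f\in\C^\infty(\overline\Omega)$. Let $\psi\in\C_c^\infty(\Omega)$. The previous paragraph, applied to $(2s-t,p')$, shows that $G\psi\in\Ht^{2s-t,p'}(\Omega)$. By~(F1),
\begin{align*}
 \langle u,\psi\rangle=\langle u,AG\psi\rangle=\langle Au,G\psi\rangle=\int_\Omega f\,G\psi\,\d x=\int_\Omega\psi\,Gf\,\d x.
\end{align*}
Hence $u=Gf$ in $\Omega$, and then in $\IR^d$ as before. The choice $f=0$ gives injectivity.
\end{proof}

\section{Proof of Theorem~\ref{Thm: Optimal}}
\label{Sec: Optimal}

\noindent Let $A=(-\Delta)^s$. The counterexamples are provided by the following proposition. The lower bound in its proof uses that mass at a distance acts as a positive source. This mechanism is familiar from the boundary Harnack principle~\cite{Bogdan}.

\begin{proposition}
\label{Prop: Counterexample}
Let $t>\alpha_0+n/p$. There are a bounded Lipschitz domain $\Omega$ and $f\in\C_c^\infty(\Omega)$ such that $\delta^{-t}Gf\notin\L^p(\Omega)$.
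\end{proposition}

\begin{proof}
If $d>2s+1$, choose $m$ with $2s+1<m<\min\{d,tp\}$. Let $E$ be a compact Ahlfors regular set of dimension $d-m$ in the unit ball of $\IR^{d-1}$, for example a product of Cantor sets. Otherwise $d=2$ and $s\geq1/2$, and we put $m:=2$ and $E:=\{0\}$. In both cases $t>\alpha_0+m/p$. For $M\geq3$ define the Lipschitz domain
\begin{align*}
 \Omega:=\big\{(x',x_d):|x'|<3,\ -\min\{M\dist(x',E),3\}<x_d<3\big\}.
\end{align*}
For $z\in E\times\{0\}\subset\partial\Omega$ and $0<r\leq1$ put $B_{z,r}:=B(z+re_d,r/4)$.

Choose $0\leq b_0\in\C_c^\infty(\Omega)$ equal to $1$ on all balls $B_{z,1}$. Choose $0\leq f\in\C_c^\infty(\Omega)$ equal to $1$ on the support of $b_0$, and let $u:=Gf$. Since $Ab_0\leq Cf$ in $\Omega$, comparison gives $u\geq c>0$ on the balls $B_{z,1}$.

\subsection*{Claim} There is $c_0=c_0(d,s)\in(0,1)$ such that for each $0<\vartheta<1/8$ and all sufficiently large $M$,
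\begin{align}
\label{Eq: Growth}
 \fint_{B_{z,\vartheta r}}u\,\d x\geq c_0\vartheta^{\alpha_0}\fint_{B_{z,r}}u\,\d x\qquad(z\in E\times\{0\},\ 0<r\leq1).
\end{align}

Translate and rescale so that $z=0$ and $r=1$, keeping the notation for $u$, $\Omega$, and $E$. Let $a$ be the mean of $u$ over $B_{0,1}$ and put $U:=\Omega\cap B_{1/2}$. Take a cut-off function $\chi\in\C_c^\infty(B(e_d,3/8))$ that equals $1$ on $B_{0,1}$. Then $u_1:=(1-\chi)u$ is non-negative, agrees with $u$ in $B_{1/2}$, and satisfies
\begin{align}
\label{Eq: Source}
 Au_1=Au+\int\chi(y)u(y)K(\cdot-y)\,\d y\geq ca\quad\text{in }U,
\end{align}
where $c=c(d,s)>0$. Fix $b\in\C_c^\infty(B_{1/2})$ with $0\leq b\leq1$ and $b=1$ in $B_{1/4}$. Observe that
\begin{align*}
 B_{0,\vartheta}\subset B_{1/4}\qquad\text{and}\qquad B_{1/2}\setminus\Omega\subset\{\dist(x',E)\leq1/M\}.
\end{align*}

Suppose first that we are not in the slit case, so that $\alpha_0=0$. Let $\tilde b$ be the $\fa$-orthogonal projection of $b$ onto $\H_U$. Then $A\tilde b=Ab\leq C$ in $U$. By~\eqref{Eq: Source} and comparison, $u_1\geq(c/C)a\tilde b$. It suffices to show that $\tilde b\to b$ in $\L^2$ as $M\to\infty$, uniformly in $z$ and $r$. The mean of $\tilde b$ over $B_{0,\vartheta}$ is then at least $1/2$ for large $M$.

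Let $\zeta=\zeta(x')$ be a Lipschitz function that equals $1$ where $\dist(x',E)\leq1/M$. Then $b(1-\zeta)\in\H_U$, and hence
\begin{align*}
 \|b-\tilde b\|_{\L^2}^2\lesssim\fa(b-\tilde b,b-\tilde b)\leq\fa(b\zeta,b\zeta).
\end{align*}
If $d>2s+1$, take $\zeta:=\min\{1,(2-M\dist(x',E))_+\}$. By Ahlfors regularity, the support of $b\zeta$ has measure $O(M^{1-m})$, uniformly in $z$ and $r$. Interpolation between $\L^2$ and $\H^{1,2}$ gives
\begin{align*}
 \fa(b\zeta,b\zeta)\lesssim M^{2s+1-m}\to0.
\end{align*}
If $d=2$ and $s=1/2$, points have zero capacity in $\H^{1/2,2}(\IR)$. So $\zeta$ can be chosen with $\fa(b\zeta,b\zeta)\lesssim\|\zeta\|_{\H^{1/2,2}(\IR)}^2\to0$.

In the slit case let $w$ be as in Lemma~\ref{Lem: Slit}. Take a cut-off function $\chi_1\in\C_c^\infty(B_2)$ that equals $1$ in $B_1$, and put
\begin{align*}
 V:=\chi_1w-\|\chi_1w\|_{\L^\infty}(1-b)-\eps.
\end{align*}
Then $AV\leq C$ in $B_{1/2}\setminus\Sigma$ with $C$ independent of $\eps>0$. Moreover, $V\leq-\eps$ on $\Sigma$ and outside $B_{1/2}$. Choose $\eps$ so small that $V=w-\eps\geq c_1\vartheta^{\alpha_0}$ on $B_{0,\vartheta}$, with $c_1=c_1(s)>0$. As $V$ is continuous, the closure of $\{V>0\}$ is a compact subset of $U$ for large $M$. Comparison in $\{V>0\}$ gives $u_1\geq(c/C)aV$. This proves the claim.

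\subsection*{Conclusion} Fix $\vartheta$ so small that $\eta:=\log c_0/\log\vartheta$ satisfies $t>\alpha_0+\eta+m/p$. Then fix $M$ according to the claim. Iterating~\eqref{Eq: Growth} yields
\begin{align*}
 \fint_{B_{z,r}}u\,\d x\gtrsim r^{\alpha_0+\eta}\qquad(r=\vartheta^k,\ k\geq0).
\end{align*}
The set $E$ contains at least $cr^{m-d}$ points that are $r$-separated. The corresponding balls $B_{z,r}$ are disjoint, and $\delta\leq2r$ on them. By Jensen's inequality,
\begin{align*}
 \int_\Omega\delta^{-tp}u^p\,\d x\gtrsim r^{m-d}\,r^d\,r^{(\alpha_0+\eta-t)p}.
\end{align*}
The right-hand side tends to infinity as $k\to\infty$.
\end{proof}

We can now prove Theorem~\ref{Thm: Optimal}. Both~\eqref{Eq: Optimal} and the invertibility of~\eqref{Eq: Map} are invariant under~\eqref{Eq: Duality}, the latter by~(F1). For fixed $p$, condition~\eqref{Eq: Optimal} describes a non-empty interval $J_p$ of values of $t$. For $p>2$ it is
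\begin{align*}
 J_p=(s-1+1/p,\ \alpha_0+n/p].
\end{align*}
For $p\leq2$ its upper endpoint is $s+1/p$, and this endpoint is excluded.

If $p>2$, then $\alpha_0+n/p<\theta(p)$ because $\alpha>\alpha_0$. If $p=2$, then~\eqref{Eq: Optimal} and~\eqref{Eq: Range} coincide. By duality,~\eqref{Eq: Optimal} implies~\eqref{Eq: Range} for all $p$ and every bounded Lipschitz domain. Sufficiency thus follows from Theorem~\ref{Thm: Isomorphism}.

For the necessity we may assume, by duality, that $t$ lies above $J_p$. In particular, $t>0$. If $p>2$, take $\Omega$ and $f$ from Proposition~\ref{Prop: Counterexample}. If $p\leq2$, then $t\geq s+1/p$, and we take $\Omega=B_1$ and $f=1$. In this case $Gf=c(1-|x|^2)_+^s$ by~\cite{Getoor}. In both cases $\delta^{-t}Gf\notin\L^p(\Omega)$, so $Gf\notin\Ht^{t,p}(\Omega)$ by Lemma~\ref{Lem: Localization}~(a).

Any solution $u\in\Ht^{t,p}(\Omega)$ of $Au=f$ would belong to $\Ht^{t_1,p}(\Omega)$ for $t_1\in J_p$. By Theorem~\ref{Thm: Isomorphism} it would equal $Gf$. Hence~\eqref{Eq: Map} is not surjective. \qed

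\begin{thebibliography}{99}

\bibitem{Abels_Grubb}
H.~Abels and G.~Grubb, \emph{Fractional-order operators on nonsmooth domains}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 1297--1350.

\bibitem{Auscher_Martell}
P.~Auscher and J.~M.~Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part~I}, Adv. Math. \textbf{212} (2007), 225--276.

\bibitem{Banuelos_Bogdan}
R.~Ba\~nuelos and K.~Bogdan, \emph{Symmetric stable processes in cones}, Potential Anal. \textbf{21} (2004), 263--288.

\bibitem{Bogdan}
K.~Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. \textbf{123} (1997), 43--80.

\bibitem{Borthagaray_Nochetto}
J.~P.~Borthagaray and R.~H.~Nochetto, \emph{Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct. Anal. \textbf{284} (2023), 109829.

\bibitem{Caffarelli_Peral}
L.~A.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

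\bibitem{Choi_Kim_Ryu}
J.-H.~Choi, K.-H.~Kim, and J.~Ryu, \emph{Sobolev regularity theory for the non-local elliptic and parabolic equations on $C^{1,1}$ open sets}, Discrete Contin. Dyn. Syst. \textbf{43} (2023).

\bibitem{CFR}
R.~Colombo, X.~Fern\'andez-Real, and X.~Ros-Oton, preprint on Dahlberg's theorem and $L^2$-solvability for the fractional Laplacian in Lipschitz domains (quoted from memory).

\bibitem{DKP}
A.~Di~Castro, T.~Kuusi, and G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

\bibitem{Dong_Ryu}
H.~Dong and J.~Ryu, \emph{Nonlocal elliptic and parabolic equations with general stable operators in weighted Sobolev spaces}, SIAM J. Math. Anal. \textbf{56} (2024).

\bibitem{Getoor}
R.~K.~Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. \textbf{101} (1961), 75--90.

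\bibitem{Grafakos}
L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New York, 2014.

\bibitem{Grubb}
G.~Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. \textbf{268} (2015), 478--528.

\bibitem{Haardt}
L.~Haardt, \emph{$\L^p$-extrapolation via non-local decay estimates: theory and applications to the generalized Stokes operator with rough coefficients}, arXiv:2609.10427.

\bibitem{Jerison_Kenig}
D.~Jerison and C.~E.~Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{Savare}
G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{Shen}
Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 173--197.

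\bibitem{Stein_Weiss}
E.~M.~Stein and G.~Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\bibitem{Tolksdorf}
P.~Tolksdorf, \emph{$\L^p$-extrapolation of non-local operators: Maximal regularity of elliptic integrodifferential operators with measurable coefficients}, arXiv preprint, 2020.

\bibitem{Triebel}
H.~Triebel, \emph{Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers}, Rev. Mat. Complut. \textbf{15} (2002), 475--524.

\bibitem{Triebel_book}
H.~Triebel, \emph{Function Spaces and Wavelets on Domains}, European Mathematical Society, Z\"urich, 2008.

\end{thebibliography}

\end{document}
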